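\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,latexsym,amsmath,amsfonts,amsthm}

\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{\sc Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[teo]{\sc Remark}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\title{High order recurrence relations and a Favard theorem for Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrios Rolan\'{\i}a, Geronimo and L\'opez Lagomasino found a sufficient condition for a high order recurrence with constant coefficients to generate the multiple orthogonal polynomials of a Nikishin system. We give a necessary and sufficient condition, valid for arbitrary real variable coefficients. It prescribes the signs of certain minors of the recurrence matrix at the end points of the supporting intervals. For constant coefficients we deduce that the known sufficient condition is also necessary, that the Nikishin property survives all uniformly small perturbations of the coefficients, and that the generalized eigenvalues of every order are real, simple and interlacing.
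\end{abstract}

{\it A.M.S. Subject Classification.} Primary: 42C05, 47B36; Secondary: 30E05, 15B05.

\section{Introduction}

Fix $p\geq 2$ and let $(Q_n)_{n\geq 0}$ be the monic polynomials generated by
\begin{equation}\label{rec}
\lambda Q_n(\lambda)=Q_{n+1}(\lambda)+a_{n,n}Q_n(\lambda)+\cdots+a_{n,n-p}Q_{n-p}(\lambda),\qquad n\geq 0,
\end{equation}
starting from $Q_0\equiv1$ and $Q_{-1}=\cdots=Q_{-p}\equiv0$. The coefficients are real and $a_{n+p,n}\neq0$ for $n\geq0$. Nothing is assumed about their dependence on $n$. Putting $a_{i,i+1}=1$ and all remaining entries equal to zero, we obtain a banded Hessenberg matrix $A=(a_{i,j})_{i,j\geq0}$.

Let $\one_r\in\mathbb{Z}_+^p$ consist of $r$ ones followed by $p-r$ zeros. To $n=mp+r$, $0\leq r\leq p$, we attach the multi-index $\bn=(n_1,\ldots,n_p)=m\one_p+\one_r$. We say that a system of measures $(\sigma_1,\ldots,\sigma_p)$ {\it represents} $A$ if
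\begin{equation}\label{orto}
\int x^iQ_n(x)\,d\sigma_l(x)=0,\qquad 0\leq i<n_l,\quad 1\leq l\leq p,\quad n\geq0 .
\end{equation}

For $p=1$, Favard's theorem tells us exactly when $A$ is represented by a positive measure. For $p\geq2$ there are always linear functionals satisfying \eqref{orto}, see \cite{Kal}. Positive measures exist when $A$ has a positive bidiagonal factorization \cite{BFM}, and the stability of such factorizations is studied in \cite{Man}. The much finer structure of a Nikishin system \cite{Nik} has been obtained for special matrices: a family with periodic coefficients in \cite{DLL}, and two-diagonal matrices, with measures on starlike sets, in \cite{AKS} (formally) and \cite{DL} (for periodic coefficients). Our starting point is \cite[Theorem 1.2]{BGL}, recalled below, which gives a sufficient condition when the coefficients are constant. We know of no earlier description of all the matrices which come from Nikishin systems, and our purpose is to give one.

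Throughout, $\Delta=(\Delta_1,\ldots,\Delta_p)$ is a system of nondegenerate closed intervals of $\mathbb{R}$ such that $\Delta_1$ is bounded and $\Delta_k\cap\Delta_{k+1}=\emptyset$. A {\it chain} on $\Delta$ consists of positive, locally finite measures $\rho_k$ on $\Delta_k$, $1\leq k\leq p$, and of functions $f_{l+1,l}\equiv1$,
\begin{equation}\label{chain}
f_{k,l}(\lambda)=\alpha_{k,l}+\beta_{k,l}\lambda+\int\Big(\frac1{\lambda-t}+\frac t{1+t^2}\Big)f_{k+1,l}(t)\,d\rho_k(t),\qquad 2\leq k\leq l\leq p,
\end{equation}
where the constants are real and the integrals converge absolutely. A chain defines on $\Delta_1$ the measures
\[
d\sigma_l=f_{2,l}\,d\rho_1,\qquad l=1,\ldots,p .
\]
We call the chain {\it compact} if every $\rho_k$ has compact support and every $\beta_{k,l}$ is zero.

\begin{defi}\label{def}
The measures $(\sigma_1,\ldots,\sigma_p)$ of a chain form a {\it Nikishin system on} $\Delta$ if the support of each $\rho_k$ is an infinite set and the chain is a limit of compact chains on $\Delta$. The limit is vague for the $\rho_k$, and locally uniform in $\mathbb{C}\setminus\Delta_k$ for the $f_{k,l}$.
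\end{defi}

The approximation requirement only restricts the linear terms, which have to come from mass escaping to infinity. If all $\beta_{k,l}=0$ it holds automatically: restrict $\rho_k$ to $[-R_k,R_k]$ and let $R_p,R_{p-1},\ldots,R_2$ tend to $\infty$ in this order. If $\Delta_k$ is bounded, it forces $\beta_{k,l}=0$ by the maximum principle.

In a compact chain, changing the $\alpha_{k,l}$ or multiplying the $\rho_k$ by nonzero constants leaves the spaces $\Span(\sigma_1,\ldots,\sigma_l)$ unchanged, so it does not affect \eqref{orto}. Thus for bounded intervals Definition \ref{def} is Nikishin's original notion, up to a triangular change of basis. Up to signs, it also includes the generalized Nikishin systems of \cite{BGL}. These have $\beta_{k,l}=0$, and our $\rho_k$, $k\geq 2$, is their $k$-th generator multiplied by the distance to the end point of $\Delta_k$.

Our criterion is expressed through the minors
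\[
D_{n,k}(\lambda):=\det\big(a_{i,j}-\lambda\delta_{i,j}\big)_{k-1\leq i\leq n+k-2,\ 0\leq j\leq n-1},\qquad k=1,\ldots,p+1,
\]
with $D_{n,0}=D_{0,k}\equiv1$. Observe that $D_{n,1}=(-1)^nQ_n$ and $D_{n,p+1}=a_{p,0}\cdots a_{n+p-1,n-1}$. The zeros of the remaining $D_{n,k}$ are the generalized eigenvalues of \cite{DK}; in \cite{BGL}, $D_{n,k}$ is denoted $P_{n,k-1}$. Set
\[
d_{n,k}:=n_k+\cdots+n_p\quad(1\leq k\leq p),\qquad d_{n,0}=d_{n,p+1}:=0 .
\]
Choose interior points $t_k\in\Delta_k$ and define comparison polynomials $S_{n,k}(\lambda):=s_{n,k}(\lambda-t_k)^{d_{n,k}}$, $0\leq k\leq p+1$ (they are constants for $k=0,p+1$). The signs $s_{n,k}=\pm1$ are determined recursively by
\begin{equation}\label{S}
s_{n,0}=1,\qquad s_{n,1}=(-1)^n,\qquad S_{n,k-1}S_{n,k+1}>0\ \mbox{ on }\Delta_k,\quad k=1,\ldots,p .
\end{equation}
They depend only on $n$, $k$, and the order in which consecutive intervals lie on the line.

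\begin{teo}\label{teo:1}
The following statements are equivalent.
\begin{itemize}
\item[i)] $A$ is represented by a Nikishin system on $\Delta$.
\item[ii)] For every $n\geq1$ we have $s_{n,p+1}D_{n,p+1}>0$, and $D_{n,k}/S_{n,k}$ is positive at both end points of $\Delta_k$, $k=1,\ldots,p$. (At an infinite end point the value means the limit.)
\item[iii)] For every $n\geq0$ and $k=1,\ldots,p$, the polynomial $D_{n,k}$ has degree $d_{n,k}$. Its zeros are simple, are interior points of $\Delta_k$, and strictly interlace those of $D_{n+1,k}$.
\end{itemize}
\end{teo}

The criterion takes a particularly simple form for the configuration of intervals which appears in \cite{BGL}. Let $\lambda_1,\ldots,\lambda_p$ satisfy $\lambda_1>\lambda_2<\lambda_3>\cdots$, let $\lambda_{p+1}>\lambda_1$, and put
\begin{equation}\label{alt}
\Delta_1=[\lambda_1,\lambda_{p+1}],\qquad \Delta_k=(-\infty,\lambda_k]\ \ (k\mbox{ even}),\qquad \Delta_k=[\lambda_k,+\infty)\ \ (k\geq3\mbox{ odd}).
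\end{equation}

\begin{teo}\label{teo:2}
$A$ is represented by a Nikishin system on the intervals \eqref{alt} if and only if, for all $n\geq0$,
\begin{equation}\label{pos}
a_{n+p,n}>0,\qquad D_{n,k}(\lambda_k)>0\quad(k=1,\ldots,p),\qquad Q_n(\lambda_{p+1})>0 .
\end{equation}
\end{teo}

If $A$ is bounded on $\ell^2$, the last inequality holds as soon as $\lambda_{p+1}>\|A\|$.

Now suppose that the coefficients are constant, $a_{i,j}=a_{i-j}$. Let $a(z)=z^{-1}+a_0+\cdots+a_pz^p$ be the symbol. Number the roots of $a(z)=\lambda$ so that $|z_0(\lambda)|\leq\cdots\leq|z_p(\lambda)|$, and set
\[
\Gamma_k=\{\lambda\in\mathbb{C}:|z_{k-1}(\lambda)|=|z_k(\lambda)|\},\qquad q(z)=z^{p+1}-a_1z^{p-1}-2a_2z^{p-2}-\cdots-pa_p .
\]
The zeros of $q$ are the reciprocals of the critical points of $a$ in $\mathbb{C}\setminus\{0\}$. Theorem 1.2 of \cite{BGL} asserts the following. If $q$ has zeros $x_1<\cdots<x_p<0<x_{p+1}$, then the $\Gamma_k$ are the intervals \eqref{alt} with $\lambda_k=a(1/x_k)$, and $A$ is represented by a Nikishin system on them. The mirror statement holds when $p$ zeros are positive. This gives the implication i) $\Rightarrow$ ii) in the next theorem, which we quote and do not reprove.

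\begin{teo}\label{teo:3}
For constant coefficients the following statements are equivalent.
\begin{itemize}
\item[i)] The zeros of $q$ are real and simple, and $p$ of them have the same sign.
\item[ii)] $A$ is represented by a Nikishin system on some $\Delta$.
\item[iii)] All the sets $\Gamma_k$ are real, and $\Gamma_k\cap\Gamma_{k+1}=\emptyset$ for $k=1,\ldots,p-1$.
\end{itemize}
When they hold, we also have:
\begin{itemize}
\item[iv)] For all $n$ and $k=1,\ldots,p$, $D_{n,k}$ has exactly $d_{n,k}$ zeros. They are simple, are interior points of $\Gamma_k$, and strictly interlace those of $D_{n+1,k}$.
\item[v)] For each small $\varepsilon>0$ there is $\delta>0$ such that every matrix of a recurrence \eqref{rec} with $|a_{i,j}-a_{i-j}|\leq\delta$ for $0\leq i-j\leq p$ is represented by a Nikishin system on the intervals $\Gamma_k+[-\varepsilon,\varepsilon]$.
\end{itemize}
\end{teo}

The location of the zeros in iv) was proved in \cite{BGL} for $k=1,2$, and observed numerically there for larger $k$.

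Two of our tools are borrowed. The multiple integral in Section \ref{sec:3} is that of the extended Nikishin ensemble, see \cite[Section 4.4]{Kui}. Zeros are located by means of Christoffel transforms in \cite{KV}, and the two ideas are combined for two measures in \cite{Koz}. For standard Nikishin systems, the cases $k=1$ and $k=p$ of i) $\Rightarrow$ iii) in Theorem \ref{teo:1} concern type II and type I polynomials and are known, see \cite{KV} and its references. The idea of extracting generating measures from quotients of minors with interlacing zeros, used in Section \ref{sec:5}, is due to Delvaux and L\'opez Garc\'{\i}a \cite{DL}. There the interlacing comes from total positivity and the limit is computed through periodicity. We replace these by a Sturm type induction and a compactness argument.

\section{Minors and moment determinants}\label{sec:2}

Given linear functionals $v_1,\ldots,v_N$ on the polynomials in $x$, write
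\[
[v_1,\ldots,v_N]:=\det\big(v_j(x^{i-1})\big)_{i,j=1}^N .
\]
The monomials may be replaced by any monic polynomials of degrees $0,\ldots,N-1$. For a polynomial $P$, the functional $Pv$ is $v(P\,\cdot)$. Measures are regarded as functionals.

Define $L_j$, $j\geq1$, by $L_j(Q_n)=\delta_{n,j-1}$. Then $[L_1,\ldots,L_n]=1$, and $(xL_j)(Q_i)=a_{i,j-1}$ by \eqref{rec}. Computing in the basis $(Q_i)$ we get
\begin{equation}\label{DL}
D_{n,k}(\lambda)=[L_1,\ldots,L_{k-1},(x-\lambda)L_1,\ldots,(x-\lambda)L_n],\qquad 1\leq k\leq p+1 .
\end{equation}
Moreover, $xL_j$ is a combination of $L_1,\ldots,L_{j+p}$ whose last coefficient is not zero.

Call a system of functionals $(\sigma_1,\ldots,\sigma_p)$ {\it triangular} if $\sigma_l=\sum_{j\leq l}c_{l,j}L_j$ with $c_{l,l}\neq0$. In that case $x^i\sigma_l$ is a combination of $L_1,\ldots,L_{ip+l}$ with nonzero last coefficient. Therefore
\begin{equation}\label{basis}
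\{x^i\sigma_l:\ 0\leq i<n_l,\ 1\leq l\leq p\}\ \mbox{ is a basis of }\ \Span(L_1,\ldots,L_n).
\end{equation}
In particular, a triangular system is linearly independent over $\mathbb{R}[x]$. It also follows that a system of measures represents $A$ if and only if $\sigma_l\in\Span(L_1,\ldots,L_l)$ for each $l$. For the necessity, take $i=0$ and $n\geq l$ in \eqref{orto}.

Let $\bm=(m_1,\ldots,m_p)$ with $m_1\geq\cdots\geq m_p\geq 0$, and put $M_j=m_j+\cdots+m_p$. Define
\[
H(\bm):=[\sigma_1,x\sigma_1,\ldots,x^{m_1-1}\sigma_1,\ \ldots,\ \sigma_p,x\sigma_p,\ldots,x^{m_p-1}\sigma_p].
\]
For $1\leq k\leq p+1$, let $H_k(\bm;\lambda)$ be the same determinant for the system
\[
(\sigma_1,\ldots,\sigma_{k-1},(\lambda-x)\sigma_k,\ldots,(\lambda-x)\sigma_p).
\]
It is a polynomial in $\lambda$ of degree at most $M_k$ (where $M_{p+1}=0$), and the coefficient of $\lambda^{M_k}$ is $H(\bm)$. Finally, with $\theta_j=\operatorname{sign}(t_{j+1}-t_j)$, put
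\[
\chi(\bm):=\prod_{j=1}^{p-1}(-1)^{M_{j+1}(M_{j+1}+1)/2}\,\theta_j^{M_jM_{j+1}},\qquad h:=\chi H,\qquad h_k:=\chi H_k .
\]

\begin{lemma}\label{lem:1}
For every triangular system, $n\geq0$ and $1\leq k\leq p+1$,
\begin{equation}\label{Dh}
s_{n,k}D_{n,k}(\lambda)=\frac{h_k(\bn+\one_{k-1};\lambda)}{h(\bn)\,h(\one_{k-1})}.
\end{equation}
Hence $\deg D_{n,k}\leq d_{n,k}$ and
\begin{equation}\label{Dinf}
\frac{D_{n,k}}{S_{n,k}}(\infty)=\frac{h(\bn+\one_{k-1})}{h(\bn)\,h(\one_{k-1})}.
\end{equation}
\end{lemma}

{\bf Proof.} Write $d_j=d_{n,j}$. In \eqref{DL}, replace the first $k-1$ functionals by $\sigma_1,\ldots,\sigma_{k-1}$. In the remaining ones replace $L_1,\ldots,L_n$ by the basis \eqref{basis}, arranged in $p$ blocks as in $H(\bn)$. This multiplies the determinant by $H(\one_{k-1})H(\bn)\neq0$.

For $j=k-1,\ldots,1$, move $\sigma_j$ to the front of the $j$-th block, which takes $n-d_j$ transpositions. Column operations turn $\sigma_j,(x-\lambda)\sigma_j,\ldots,(x-\lambda)x^{n_j-1}\sigma_j$ into $\sigma_j,x\sigma_j,\ldots,x^{n_j}\sigma_j$. Changing the sign of the last $d_k$ columns, we arrive at $H_k(\bn+\one_{k-1};\lambda)$.

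For $\bm=\bn+\one_{k-1}$ we have $M_j=d_j+e_j$, where $e_j=\max(k-j,0)$. So \eqref{Dh} holds with $s_{n,k}$ replaced by
\[
\epsilon_k=(-1)^{d_k+\sum_{j=1}^{k-1}(n-d_j)}\prod_{j=1}^{p-1}(-1)^{d_{j+1}e_{j+1}}\theta_j^{\,d_je_{j+1}+d_{j+1}e_j},
\]
the product being $\chi(\bn+\one_{k-1})\chi(\bn)\chi(\one_{k-1})$. We find $\epsilon_1=(-1)^n$ and $\epsilon_2=(-\theta_1)^{d_2}$. On passing from $k-1$ to $k+1$, the only $e_j$ which changes parity is $e_k$. Thus
\[
\epsilon_{k-1}\epsilon_{k+1}=\theta_{k-1}^{\,d_{k-1}}(-\theta_k)^{d_{k+1}},\qquad 2\leq k\leq p,
\]
where the last factor is $1$ for $k=p$. These are exactly the relations \eqref{S}, so $\epsilon_k=s_{n,k}$. \hfill $\Box$

\medskip

Next, consider the functionals
\[
\mathcal{Y}_0(P)=P(\lambda),\qquad \mathcal{Y}_j(P)=L_j\Big(\frac{P(x)-P(\lambda)}{x-\lambda}\Big),\quad j=1,\ldots,p,
\]
and the polynomials $y_n^{(j)}(\lambda)=\mathcal{Y}_j(Q_n)$. Applying $\mathcal{Y}_j$ to \eqref{rec} shows that $(y^{(j)}_n)$ satisfies that recurrence for $n\geq p$. Let
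\[
W_n(j_0,\ldots,j_{k-1}):=\det\big(y_{n+i}^{(j_\nu)}\big)_{i,\nu=0}^{k-1},\qquad E^{\,l}_{n,k}:=(-1)^{nk}W_n(0,1,\ldots,k-2,l),
\]
so that $E^{\,l}_{n,1}=(-1)^ny_n^{(l)}$. We abbreviate $E_{n,k}:=E^{\,k}_{n,k}$.

\begin{lemma}\label{lem:2}
For $1\leq j_1,\ldots,j_{k-1}\leq p$,
\begin{equation}\label{W}
(-1)^{nk}W_n(0,j_1,\ldots,j_{k-1})=[L_{j_1},\ldots,L_{j_{k-1}},(x-\lambda)L_1,\ldots,(x-\lambda)L_n].
\end{equation}
In particular $E^{\,k-1}_{n,k}=D_{n,k}$. Furthermore,
\begin{equation}\label{DJ}
E_{n,k}D_{n+1,k}-E_{n+1,k}D_{n,k}=D_{n+1,k-1}D_{n,k+1},\qquad k=1,\ldots,p .
\end{equation}
\end{lemma}

{\bf Proof.} We compute $[L_1,\ldots,L_n,\mathcal{Y}_0,\mathcal{Y}_{j_1},\ldots,\mathcal{Y}_{j_{k-1}}]$ in two bases. In the basis $(Q_i)$ it equals $W_n(0,j_1,\ldots,j_{k-1})$. In the basis $1,x-\lambda,(x-\lambda)x,\ldots$ the column of $\mathcal{Y}_0$ is the first unit vector, and expanding along it gives
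\[
(-1)^n[(x-\lambda)L_1,\ldots,(x-\lambda)L_n,L_{j_1},\ldots,L_{j_{k-1}}].
\]
Reordering the columns yields \eqref{W}. Formula \eqref{DJ} is the Desnanot--Jacobi identity for $W_n(0,\ldots,k)$, taken with respect to the first and last rows and the last two columns. \hfill $\Box$

\section{Proof of Theorem \ref{teo:1}, i) $\Rightarrow$ ii)}\label{sec:3}

\begin{lemma}\label{lem:3}
Let $(\sigma_1,\ldots,\sigma_p)$ be a Nikishin system on $\Delta$ and $m_1\geq\cdots\geq m_p$. Then $h(\bm)>0$. If $k=1$, or if $2\leq k\leq p$ and $m_{k-1}>m_k$, then $h_k(\bm;\lambda)/(\lambda-t_k)^{M_k}>0$ at each finite end point $\lambda$ of $\Delta_k$.
\end{lemma}

{\bf Proof.} Let $X_j$ denote an $M_j$-tuple of points of $\Delta_j$, and let $V$ be the Vandermonde determinant. We first show that, for a compact chain,
\begin{equation}\label{heine}
h_k(\bm;\lambda)=\int\prod_{x\in X_k}(\lambda-x)\ \frac{\prod_{j=1}^pV(X_j)^2}{\prod_{j=1}^{p-1}\prod_{x\in X_j,\,t\in X_{j+1}}|x-t|}\ \prod_{j=1}^p\frac{d\rho_j^{\otimes M_j}(X_j)}{M_j!}.
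\end{equation}
We allow $k=p+1$ here. The first product is then absent and the left side is $h(\bm)$.

Let $T_j(X_j)$ be the determinant of the values on $X_j$ of the functions $P(x)f_{j+1,l}(x)$, $j\leq l\leq p$, $0\leq i<m_l$, where $P(x)=(\lambda-x)x^i$ if $j\leq k\leq l$ and $P(x)=x^i$ otherwise. By Andr\'eief's identity,
\[
H_k(\bm;\lambda)=\frac1{M_1!}\int V(X_1)T_1(X_1)\,d\rho_1^{\otimes M_1}.
\]
If $j=k$, all the functions in $T_j$ contain the factor $\lambda-x$, and we take out $\prod_{x\in X_k}(\lambda-x)$. After this, for every $j$, the first $m_j$ functions are $1,\ldots,x^{m_j-1}$, and the hypothesis on $\bm$ gives $\deg P<m_j$ in all the others. For $l>j$, the function $Pf_{j+1,l}$ differs from
\[
\int\frac{P(t)f_{j+2,l}(t)}{x-t}\,d\rho_{j+1}(t)
\]
by a polynomial of degree less than $m_j$, so it may be replaced by this integral. Multilinearity and symmetrization in the variables of integration now give, apart from the factor taken out,
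\[
T_j(X_j)=\frac1{M_{j+1}!}\int C(X_j,X_{j+1})\,T_{j+1}(X_{j+1})\,d\rho_{j+1}^{\otimes M_{j+1}}\quad(j<p),\qquad T_p(X_p)=V(X_p).
\]
Here $C$ is the determinant of the values on $X_j$ of $1,\ldots,x^{m_j-1}$ and of the functions $1/(x-t)$, $t\in X_{j+1}$. The Cauchy--Vandermonde formula reads
\[
C(X_j,X_{j+1})=(-1)^{m_jM_{j+1}+M_{j+1}(M_{j+1}-1)/2}\,\frac{V(X_j)V(X_{j+1})}{\prod_{x\in X_j,\,t\in X_{j+1}}(x-t)} .
\]
Since $m_j=M_j-M_{j+1}$ and $x-t$ has sign $-\theta_j$, the accumulated sign is $\chi(\bm)$. This proves \eqref{heine}.

Now take compact chains converging to the given one. Their moments converge, and so do the left sides of \eqref{heine}. After division by $(\lambda-t_k)^{M_k}$ the integrand is continuous and nonnegative. By vague convergence, the limit of the integrals is at least the integral with respect to the limit measures. The latter is positive, because the supports are infinite sets. \hfill $\Box$

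\medskip

Suppose that a Nikishin system represents $A$. Then $\sigma_l\in\Span(L_1,\ldots,L_l)$, and $h(\one_p)\neq0$ shows that the system is triangular. Statement ii) follows from \eqref{Dh}, \eqref{Dinf} and Lemma \ref{lem:3}, since $\bm=\bn+\one_{k-1}$ satisfies the hypothesis of that lemma and has $M_k=d_{n,k}$. \hfill $\Box$

\section{Proof of Theorem \ref{teo:1}, ii) $\Rightarrow$ iii)}\label{sec:4}

Fix $n$ and write $n+1=mp+r$ with $1\leq r\leq p$. There are signs $v_k$ such that
\[
\frac{S_{n+1,k}}{S_{n,k}}=v_k(\lambda-t_k)\quad(1\leq k\leq r),\qquad \frac{S_{n+1,k}}{S_{n,k}}=v_k\quad(k>r).
\]
Let $\tau_k$ be the sign of $S_{n+1,k-1}S_{n,k+1}$ on $\Delta_k$. By \eqref{S}, $\tau_k$ is also the sign on $\Delta_k$ of each of the quotients $S_{n+1,k\pm1}/S_{n,k\pm1}$. For $k<r$ this gives $\tau_{k+1}=v_k\theta_k$ and $\tau_k=-v_{k+1}\theta_k$, whence $\tau_{k+1}v_{k+1}=-\tau_kv_k$. Since $\tau_1=1$ and $v_1=-1$,
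\begin{equation}\label{tau}
(-1)^k\tau_kv_k=1,\qquad 1\leq k\leq r .
\end{equation}

We prove the following two assertions by induction on $(n,k)$ in lexicographic order. They are trivial for $n=0$.
\begin{itemize}
\item[(a)] $D_{n,k}$ has degree $d_{n,k}$, and its zeros are simple and interior to $\Delta_k$.
\item[(b)] $(-1)^kE_{n,k}D_{n,k}'<0$ at each zero of $D_{n,k}$.
\end{itemize}
Assume them for all pairs preceding $(n+1,k)$. For such pairs, (a) and the sign conditions at the finite end points imply that $D$ and $S$ have the same sign at every real point outside the corresponding interval. The same is true when the second index is $0$ or $p+1$. Hence the right side of \eqref{DJ} has sign $\tau_k$ on $\Delta_k$. Consider
\[
R:=(-1)^k\tau_k\,\frac{D_{n+1,k}}{D_{n,k}} .
\]
At a zero of $D_{n,k}$, \eqref{DJ} says that $E_{n,k}D_{n+1,k}$ has sign $\tau_k$. By (b), $R$ has there a simple pole with negative residue. So $R$ tends to $+\infty$ on the left of each pole and to $-\infty$ on its right. The poles divide $\Delta_k$ into $d_{n,k}+1$ subintervals.

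If $k\leq r$, then ii) and \eqref{tau} show that $R$ is negative near the left end of $\Delta_k$ and positive near the right end. Thus $R$ passes from negative to positive values in each of the $d_{n,k}+1=d_{n+1,k}$ subintervals. If $k>r$, then $R$ has the same sign near both ends, and it passes from negative to positive values in $d_{n,k}=d_{n+1,k}$ of the subintervals.

By ii), $D_{n+1,k}\not\equiv0$, and by Lemma \ref{lem:1} its degree is at most $d_{n+1,k}$. So we have found all its zeros. They are simple, they strictly interlace those of $D_{n,k}$, and $R'>0$ at each of them. At these points we therefore have $(-1)^k\tau_kD'_{n+1,k}D_{n,k}>0$, while \eqref{DJ} gives $\tau_kE_{n+1,k}D_{n,k}<0$. Multiplying the two inequalities we get (b) for $(n+1,k)$. The induction is complete. \hfill $\Box$

\section{Proof of Theorem \ref{teo:1}, iii) $\Rightarrow$ i)}\label{sec:5}

We construct chains of discrete measures, pass to the limit, and show that the limit does not degenerate.

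\medskip

{\bf Step 1: discrete chains.} Let $n=mp$, $m\geq1$, and put $F_{k,l}=E^{\,l}_{n,k}/D_{n,k}$, so that $F_{l+1,l}\equiv1$. By \eqref{DJ}, the residue of $F_{k,k}$ at a zero of $D_{n,k}$ is the value there of
\[
\frac{D_{n+1,k-1}D_{n,k+1}}{D_{n+1,k}D'_{n,k}} .
\]
The numerator does not vanish on $\Delta_k$. By interlacing, the denominator has the same sign at all the zeros. The residues therefore define a nonzero discrete measure $\rho_k^{n}$ of constant sign on $\Delta_k$.

The row vector $U_k=(F_{k,l})_{l=0}^p$ is a combination of the rows $(y^{(l)}_{n+i})_{l=0}^p$, $0\leq i<k$, and its first $k$ entries are $0,\ldots,0,1$. Thus $U_k-F_{k,k}U_{k+1}$ is the combination of the rows with $0\leq i\leq k$ whose first $k+1$ entries are $0,\ldots,0,1,0$. By Cramer's rule, its poles are zeros of $D_{n,k+1}$. It follows that $F_{k,l}-F_{k,k}F_{k+1,l}$ has no pole on $\Delta_k$. In other words, the residues of $F_{k,l}$ are the masses of $F_{k+1,l}\,d\rho^n_k$.

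Let $2\leq k\leq l$. In the expression \eqref{W} for $E^{\,l}_{n,k}$, replace $L_1,\ldots,L_n$ by the $p$ blocks $x^iL_j$, $0\leq i<m$. As in Lemma \ref{lem:1}, $\lambda$ can be eliminated from the blocks with $j=1,\ldots,k-2,l$. So $\deg E^{\,l}_{n,k}\leq m(p-k+1)=d_{n,k}$, and
\[
F_{k,l}(\lambda)=\mbox{const}+\int\frac{F_{k+1,l}(t)\,d\rho^n_k(t)}{\lambda-t}.
\]
Up to the signs of the $\rho_k^n$, we have a compact chain. The mass of its $l$-th measure $F_{2,l}\,d\rho_1^n$ at a zero $\xi$ of $Q_n$ is
\[
\frac{y_n^{(l)}(\xi)}{Q_n'(\xi)}=L_l\Big(\frac{Q_n(x)}{(x-\xi)Q_n'(\xi)}\Big).
\]
By Lagrange interpolation, this measure agrees with $L_l$ on polynomials of degree less than $n$.

\medskip

{\bf Step 2: normalization and limit.} For $k\geq2$, choose $b_k$ strictly between $\Delta_{k-1}$ and $\Delta_k$ and put
\[
K_k(\lambda,t):=(t-b_k)^2\Big(\frac1{\lambda-t}-\frac1{b_k-t}\Big)=\Big(\frac1{t-b_k}-\frac1{\lambda-b_k}\Big)^{-1}.
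\]
Let $\overline\Delta_k$ be the closure of $\Delta_k$ in the Riemann sphere. The kernel is continuous on $(\mathbb{C}\setminus\Delta_k)\times\overline\Delta_k$, with $K_k(\lambda,\infty)=b_k-\lambda$. On $\Delta_{k-1}\times\overline\Delta_k$ it has constant sign, and $|K_k|\geq c$ for some $c\in(0,1)$.

Multiply the $\rho_k^n$ by constants so that $\nu^n_{1,1}=\rho_1^n$ and $\nu^n_{k,k}=(t-b_k)^{-2}\rho^n_k$, $k\geq2$, are probability measures. Then change the additive constants of the chain so that its functions $f^n_{k,l}$ vanish at $b_k$. Thus
\[
d\nu^n_{k,l}:=f^n_{k+1,l}\,d\nu^n_{k,k}\quad(1\leq k\leq l),\qquad f^n_{k,l}(\lambda)=\int K_k(\lambda,t)\,d\nu^n_{k,l}(t)\quad(2\leq k\leq l).
\]
The measure $\nu^n_{1,l}$ is a combination of the first $l$ measures of Step 1, so it annihilates $Q_j$ for $l\leq j<n$.

Let $\mu^n_{k,l}$ be the total variation of $\nu^n_{k,l}$, and put $\mu^n_{l+1,l}=1$. By descending induction on $k$, each $\nu^n_{k,l}$ has constant sign and $\mu^n_{k,l}\geq c\,\mu^n_{k+1,l}>0$. Along a subsequence we may therefore assume that
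\[
\frac{\mu^n_{k+1,l}}{\mu^n_{k,l}}\to\gamma_{k,l}\in[0,\infty),\qquad \frac{\nu^n_{k,l}}{\mu^n_{k,l}}\to\pi_{k,l}\quad\mbox{weakly on }\overline\Delta_k,
\]
where $\pi_{k,l}$ has constant sign and total variation $1$. Then $f^n_{k,l}/\mu^n_{k,l}$ tends to $g_{k,l}:=\int K_k(\cdot,t)\,d\pi_{k,l}(t)$ locally uniformly in $\mathbb{C}\setminus\Delta_k$. With $g_{l+1,l}\equiv1$, we obtain
\begin{equation}\label{pi}
d\pi_{k,l}=\gamma_{k,l}\,g_{k+1,l}\,d\pi_{k,k}\qquad\mbox{on }\Delta_k\mbox{ (that is, away from $\infty$)}.
\end{equation}
For $2\leq k\leq l$ the function $g_{k,l}$ is not constant, since it vanishes at $b_k$ and not on $\Delta_{k-1}$. Also, $\pi_{1,l}$ is a nonzero element of $\Span(L_1,\ldots,L_l)$.

\medskip

{\bf Step 3: the limit does not degenerate.} We prove by induction on $l$ that $\pi_{k,l}$ has infinite support and $\gamma_{k,l}>0$ for all $k\leq l$, and that $\pi_{1,1},\ldots,\pi_{1,l}$ are linearly independent. By \eqref{pi}, $\gamma_{k,l}>0$ whenever $\pi_{k,l}$ has infinite support.

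Assume the claim for indices smaller than $l$. Suppose that some $\pi_{k,l}$ has finite support, and take the least such $k$. Then $k\geq2$, because $L_1,\ldots,L_p$ are independent over $\mathbb{R}[x]$. Moreover, $\gamma_{j,i}>0$ whenever $j<k$ and $j\leq i\leq l$. The function $g_{k,l}$ is rational and not constant. So, for $j=k-1$, there are real polynomials $P_i$ such that
\begin{equation}\label{rel}
\sum_{i=j}^lP_i\,g_{j+1,i}\equiv0,\qquad P_l\not\equiv0,\qquad P_{k-1}/P_l\ \mbox{ is not constant}.
\end{equation}
Suppose that \eqref{rel} holds for some $j<k$, and put $P^*_i=P_i/\gamma_{j,i}$. From \eqref{pi},
\begin{equation}\label{rel2}
\sum_{i=j}^lP_i^*\,d\pi_{j,i}=0\qquad\mbox{on }\Delta_j .
\end{equation}

If $j\geq2$, take $N>\max_i\deg P_i$, and set $w=1/(\lambda-b_j)$, $u=1/(t-b_j)$. The polynomials $\widetilde P_i(w)=w^NP_i^*(b_j+1/w)$ vanish at $w=0$. Hence $\sum_i\widetilde P_i(u)\,d\pi_{j,i}(t)=0$ on all of $\overline\Delta_j$. Since $K_j=1/(u-w)$,
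\[
w^N\sum_{i=j}^lP_i^*(\lambda)g_{j,i}(\lambda)=\sum_{i=j}^l\int\frac{\widetilde P_i(w)-\widetilde P_i(u)}{u-w}\,d\pi_{j,i}(t).
\]
The right side is a polynomial in $w$ of degree less than $N$, so $\sum_iP_i^*g_{j,i}$ is a polynomial in $\lambda$. As $g_{j,j-1}\equiv1$, this is a relation \eqref{rel} with $j-1$ in place of $j$.

Repeating the argument we reach \eqref{rel2} with $j=1$. By the induction hypothesis, $\pi_{1,1},\ldots,\pi_{1,l-1},L_l$ are the first $l$ members of a triangular system, and so they are independent over $\mathbb{R}[x]$. Write $\pi_{1,l}=c_lL_l+\sum_{i<l}c_i\pi_{1,i}$ and substitute in \eqref{rel2}. The coefficient of $\pi_{1,k-1}$ gives $P^*_{k-1}+c_{k-1}P^*_l\equiv0$, which contradicts \eqref{rel}.

Consequently all the $\pi_{k,l}$ have infinite support and all the $\gamma_{k,l}$ are positive. For $k\leq i\leq l$ it follows that $\mu^n_{k,i}\to\mu_{k,i}:=\prod_{j=k}^i\gamma_{j,i}^{-1}\in(0,\infty)$. Thus $f^n_{k,i}\to f_{k,i}:=\mu_{k,i}\,g_{k,i}$, while $\rho_k^n$ tends vaguely to $(t-b_k)^2\pi_{k,k}|_{\Delta_k}$ (to $\pi_{1,1}$ if $k=1$). By \eqref{pi} the limit functions have the form \eqref{chain}, a mass of $\pi_{k,i}$ at $\infty$ producing the linear term. So the measures $\sigma_i=\mu_{1,i}\pi_{1,i}$, $i\leq l$, form a Nikishin system on $(\Delta_1,\ldots,\Delta_l)$. Lemma \ref{lem:3}, with $l$ in place of $p$, gives $[\sigma_1,\ldots,\sigma_l]\neq0$. This completes the induction.

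For $l=p$ we have obtained a Nikishin system on $\Delta$ with $\sigma_i\in\Span(L_1,\ldots,L_i)$ for all $i$. It represents $A$. \hfill $\Box$

\section{Proof of Theorem \ref{teo:2}}

For the intervals \eqref{alt}, induction on $k$ in \eqref{S} shows that $S_{n,k}$ is positive at $\lambda_k$ and on $\Delta_{k\pm1}$, and that $s_{n,p+1}=1$. Thus \eqref{pos} is statement ii) of Theorem \ref{teo:1} with the conditions at infinity left out. In particular, \eqref{pos} is necessary.

Conversely, assume \eqref{pos}. It suffices to check that the induction of Section \ref{sec:4} still works, since it yields statement iii) of Theorem \ref{teo:1}. Now $\tau_k=1$ for all $k$. The conditions at infinity were used only to find the sign of $R$ near the infinite end of $\Delta_k$, $k\geq2$. For the pairs preceding $(n+1,k)$ they follow from (a) and the positivity at the finite end point. As before, let $n+1=mp+r$ with $1\leq r\leq p$.

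Suppose that $k>r$. The value $R(\lambda_k)$ has sign $(-1)^k$, so it is negative when $\lambda_k$ is the left end of $\Delta_k$ and positive when it is the right end. Hence $R$ passes from negative to positive values in each of the $d_{n,k}$ bounded subintervals, and nothing is needed at infinity.

Suppose that $k\leq r$. Take the triangular system $\sigma_l=\pm L_l$, with the signs chosen successively so that $h(\one_l)=1$ for all $l$. Formula \eqref{Dh} with second index $p+1$ reads $h(\bn+\one_p)=D_{n,p+1}h(\bn)$, so $h$ is positive at the multi-index of every nonnegative integer. By \eqref{Dinf}, the two numbers
\[
\frac{D_{n+1,k}}{S_{n+1,k}}(\infty),\qquad \frac{D_{n',r+1}}{S_{n',r+1}}(\infty),\qquad\mbox{where } n'=mp+k-1\leq n,
\]
are both positive multiples of $h(m\one_p+\one_r+\one_{k-1})$. The second is positive, by the induction hypothesis if $r<p$ and by \eqref{pos} if $r=p$. So the first is positive too, and this is the condition that was missing. \hfill $\Box$

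\section{Proof of Theorem \ref{teo:3}}

We use the following facts from \cite[Theorems 2.3, 2.6 and Proposition 3.2]{DK}. Each $\Gamma_k$ is a nonempty closed set without isolated points, $\Gamma_1$ is bounded, and every point of $\Gamma_k$ is a limit of zeros of $D_{n,k}$ as $n\to\infty$.

\medskip

{\bf Proof of Theorem \ref{teo:3} i)--iv).} If i) holds, \cite[Theorem 1.2]{BGL} gives ii) with $\Delta_k=\Gamma_k$, and then Theorem \ref{teo:1} gives iv). If ii) holds, the zeros of $D_{n,k}$ lie in $\Delta_k$ by Theorem \ref{teo:1}. Hence $\Gamma_k\subset\Delta_k$, and iii) follows.

Assume iii). Let $x$ be a boundary point of $\Gamma_k$ relative to $\mathbb{R}$. Since $x\notin\Gamma_{k\pm1}$, exactly two roots of $a(z)=x$, counted with multiplicity, have modulus $|z_k(x)|$. Suppose that they are distinct. Then they extend to analytic branches $\zeta_1,\zeta_2$ in a small disk about $x$, and in this disk $\Gamma_k$ is the zero set of the harmonic function $\log|\zeta_1/\zeta_2|$. The complement of $\Gamma_k$ in the disk is connected, so this function does not change sign. As it vanishes at $x$, it vanishes identically, which is impossible because $\Gamma_k\subset\mathbb{R}$. So $z_k(x)$ is a double root. It is real, because its conjugate is a root of the same modulus.

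Each pair $(k,x)$ thus provides a real critical point of $a$. The critical point determines $x$, as its image, and also $k$, since exactly $k-1$ roots have smaller modulus. Now $\Gamma_1$ has at least two boundary points. Every other $\Gamma_k$ has at least one, being nonempty and disjoint from $\Gamma_{k-1}$. Since $\deg q=p+1$, there are no further boundary points, and the zeros of $q$ are real and simple. Moreover, $\Gamma_1$ is a segment and the other $\Gamma_k$ are half lines.

For $1\leq k<p$, consider the gap between $\Gamma_k$ and $\Gamma_{k+1}$. There $z_k$ is the only root of its modulus, so it is real, continuous and nonzero. At the two ends of the gap it tends to the corresponding critical points, which therefore have the same sign. Letting $k$ run from $1$ to $p-1$, we find $p$ critical points of one sign. This is i). \hfill $\Box$

\medskip

{\bf Proof of Theorem \ref{teo:3} v).} Replacing $Q_n(\lambda)$ by $(-1)^nQ_n(-\lambda)$ if necessary, we may assume that the $\Gamma_k$ have the form \eqref{alt}. For small $\varepsilon$ the same is true of $\Delta_k=\Gamma_k+[-\varepsilon,\varepsilon]$, and their finite end points are not critical values of $a$. The unperturbed matrix is represented by a Nikishin system on $\Delta$, so it satisfies \eqref{pos} for these intervals. Fix $k$ and a finite end point $x$ of $\Delta_k$. By Theorem \ref{teo:2}, it is enough to show that for small $\delta$ the perturbation preserves the signs of all the numbers $D_{n,k}(x)$, $n\geq0$.

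Put
\[
Y_n^{(j)}=\big(y_n^{(j)}(x),\ldots,y_{n+p}^{(j)}(x)\big)^t,\qquad \omega_n=Y_n^{(0)}\wedge\cdots\wedge Y_n^{(k-1)} .
\]
By Lemma \ref{lem:2}, the first coordinate of $\omega_n$ is $(-1)^{nk}D_{n,k}(x)$. We have $\omega_{n+1}=(\Lambda^kC_n)\,\omega_n$, where $C_n$ is the companion matrix of the relation \eqref{rec} with index $n+p$.

In the unperturbed case $C_n=C$ has eigenvalues $1/z_j(x)$. Since $x\notin\Gamma_k$, the number $\zeta=1/(z_0(x)\cdots z_{k-1}(x))$ is a real, simple and strictly dominant eigenvalue of $\Lambda^kC$. So $\zeta^{-n}\omega_n$ tends to a vector $v$ fixed by $B=\zeta^{-1}\Lambda^kC$. The roots being distinct, Widom's formula \cite[Theorem 2.8]{BG} gives
\[
(-1)^{nk}D_{n,k}(x)=\sum_{J\subset\{0,\ldots,p\},\ |J|=k}c_J\prod_{j\in J}z_j(x)^{-n},
\]
with nonzero constants $c_J$. Hence the first coordinate of $v$ is not zero.

Let $U$ be the $B$-invariant complement of $v$, with a norm in which $B|_U$ is a strict contraction. Choose $\eta>0$ so small that the first coordinate does not vanish on the cone
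\[
\mathcal{C}=\{s(v+u):\ s>0,\ u\in U,\ \|u\|\leq\eta\}.
\]
The matrix $B$ maps the compact section $s=1$ into the interior of $\mathcal{C}$. Therefore every real matrix close enough to $B$ maps $\mathcal{C}$ into itself. Choose $n_0$ such that the unperturbed vector $\zeta^{-n_0}\omega_{n_0}$ is interior to $\mathcal{C}$.

For small $\delta$, the perturbed vector $\zeta^{-n_0}\omega_{n_0}$ also lies in $\mathcal{C}$, the signs of $D_{n,k}(x)$ for $n\leq n_0$ are unchanged, and all the matrices $\zeta^{-1}\Lambda^kC_n$ preserve $\mathcal{C}$. Then $\zeta^{-n}\omega_n\in\mathcal{C}$ for all $n\geq n_0$, both before and after the perturbation. So the remaining signs are unchanged as well. \hfill $\Box$

\section{An Example}

The conditions \eqref{pos} can be checked for coefficients with no regularity at all. Let $p=2$, $\kappa>2$, and
\[
\lambda Q_n=Q_{n+1}+u_nQ_{n-1}+v_nQ_{n-2},\qquad 0<u_n\leq1\ \ (n\geq1),\qquad 0<v_n\leq\frac{u_{n-1}u_n}{4\kappa}\ \ (n\geq2).
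\]
With the convention that minors of negative order are zero,
\begin{align*}
D_{n+1,1}&=-\lambda D_{n,1}-u_nD_{n-1,1}+v_nD_{n-2,1},\\
D_{n,2}&=u_nD_{n-1,2}+\lambda v_nD_{n-2,2}+v_nv_{n-1}D_{n-3,2}.
\end{align*}
By induction, $D_{n+1,1}(-2)\geq D_{n,1}(-2)>0$ and $D_{n,2}(-\kappa)\geq\frac12u_nD_{n-1,2}(-\kappa)>0$. Also $\|A\|<3$. By Theorem \ref{teo:2}, the $Q_n$ are the multiple orthogonal polynomials of a Nikishin system on $[-2,3]$ and $(-\infty,-\kappa]$.

\begin{rem}
For unbounded intervals, Theorem \ref{teo:1} would be false without the linear terms in \eqref{chain}. Take a compact chain with infinite supports on the two intervals just found. Add to $\rho_2$ a mass $T^2$ at $-T$, adjust the additive constant, and let $T\to\infty$. Since $T^2/(\lambda+T)-T\to-\lambda$, we obtain a Nikishin system with $\beta_{2,2}=-1$. By Lemma \ref{lem:3} all the multi-indices $\bn$ are normal, so its multiple orthogonal polynomials satisfy a recurrence \eqref{rec}, for which ii) and iii) hold. This recurrence determines $f_{2,2}=d\sigma_2/d\sigma_1$ up to an additive constant and a nonzero factor. Hence the linear term cannot be removed.
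\end{rem}

\end{document}
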